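\documentclass[11pt,a4paper]{article}
\usepackage[hmarginratio=1:1,bmargin=1.3in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sper}{Sper}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gal}{Gal}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\title{\textbf{Optimal vanishing theorems and a Hasse principle for the cohomology of Laurent series fields in several variables}}
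\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
\noindent\textbf{Abstract.} Let $K$ be a finite extension of $k((x_1,\dots,x_n))$, with $k$ a $p$-adic field or a totally imaginary number field. Izquierdo proved that $H^{n+2}(K,\Q_\ell/\Z_\ell(r))=0$ for $r\notin[1,n+1]$. We show that this group vanishes if and only if $r\neq n+1$. More generally, for function fields over an excellent henselian local domain with any residue field of finite dimension, we find all the degrees and twists in which the cohomology of $\Q_\ell/\Z_\ell(r)$ vanishes over every finite extension. The prime $\ell$ may be the residue characteristic, and resolution of singularities is not assumed. We also treat real fields at $\ell=2$. When the residue field is a number field, we prove a Hasse principle and a Brauer-Hasse-Noether exact sequence for the remaining twist, in every dimension.

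\medskip
\noindent\textbf{MSC classes:} 12G05, 12G10, 11R34, 11S25, 14B05, 14G45.

\medskip
\noindent\textbf{Keywords:} Galois cohomology, Laurent series fields, cohomological dimension, perfectoid rings, Hasse principle, dual complex.
}

\section{Introduction}

Let $K$ be a field and let $\ell$ be a prime number invertible in $K$. For $r\in\Z$, consider the Galois module $\Q_\ell/\Z_\ell(r)=\varinjlim_s\mu_{\ell^s}^{\otimes r}$. If $K$ is a $p$-adic field or a totally imaginary number field, then $H^2(K,\Q_\ell/\Z_\ell(r))$ is zero except when $r=1$, in which case it is the $\ell$-primary part of the Brauer group. One expects a similar picture for fields of higher dimension: in the top degree a single twist should survive, and it should satisfy a local-global principle.

For function fields of curves over $p$-adic fields and number fields, such results are found in the works of Kato \cite{K86} and Jannsen \cite{J92}. Kahn \cite{Kahn} showed how the Bloch-Kato conjecture controls the twists $\Q_\ell/\Z_\ell(r)$ through the cyclotomic tower, and Jannsen \cite{J16} proved the local-global principle for function fields of varieties of any dimension over number fields. Izquierdo \cite{Izq} studied the question in the following setting, which we keep throughout.

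\begin{notation}\label{setting}
Let $R$ be an excellent henselian local domain of dimension $M$, with residue field $k$ and fraction field $F$. Let $K$ be a finitely generated extension of $F$ of transcendence degree $N$, and put $n=M+N$. Let $\ell$ be a prime number different from the characteristic of $K$, and put $\Lambda=\Q_\ell/\Z_\ell$.
\end{notation}

The main examples are the finite extensions of $k((x_1,\dots,x_M))(y_1,\dots,y_N)$ and of the fraction field of $\Z_p[[x_1,\dots,x_{M-1}]]$.

When $k$ is a $p$-adic field or a number field, Izquierdo's main theorem asserts that $H^{n+2}(K,\Lambda(r))=0$ for $r\notin[1,n+1]$, provided that $\ell\neq2$ if $k$ has a real place.\footnote{All comparisons are with the June 2018 arXiv version of \cite{Izq}. We have not been able to consult the journal version.} When $k$ is finite, he proves that $H^{n+1}(K,\Lambda(r))=0$ for $r\notin[0,n]$, provided that $\ell\neq\operatorname{char}k$ and that $K$ has a regular proper model. For finite extensions of $k((x,y))$, he reduces these intervals to one point. If moreover $k$ is a number field, he shows that the kernel of the local-global map for the remaining twist has finite exponent.

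The goal of this article is to find the exact vanishing range in all dimensions, to remove the restrictions on $\ell$ and on models, and to show that the local-global kernel is always zero.

\subsection*{Organization of the article and main results}

Section \ref{sec2} recalls an argument of Tate and Kahn which reduces the vanishing problem to the computation of the cohomological dimension of $K(\mu_{\ell^\infty})$. Section \ref{sec3} carries out this computation. For arithmetic residue fields, the outcome is as follows.

\begin{thmx}[Theorem \ref{arith}]\label{A}
Put $c=n+1$ if $k$ is finite, and $c=n+2$ if $k$ is a $p$-adic field or a number field.
\begin{itemize}
\item[(i)] If $\ell\neq2$ or if $K$ has no ordering, then $H^c(K,\Lambda(r))=0$ if and only if $r\neq c-1$.
\item[(ii)] If $\ell=2$ and $r\neq c-1$, then $H^c(K,\Lambda(r))$ is zero when $c-r$ is even. When $c-r$ is odd, it is isomorphic to the group of continuous maps from the space of orderings of $K$ to $\Z/2$.
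\end{itemize}
\end{thmx}

For instance, if $K$ is the fraction field of $\Z_p[[x_1,\dots,x_m]]$, the whole group $H^{m+2}(K,\Q/\Z(r))$, including its $p$-part, vanishes exactly when $r\neq m+1$.

To deal with an arbitrary residue field, we attach two numbers $d$ and $\delta$ to $k$.
\begin{itemize}
\item If $\ell\neq\operatorname{char}k$, put $d=\cd_\ell k$ and $\delta=\cd_\ell k(\mu_{\ell^\infty})$.
\item If $\ell=\operatorname{char}k$, let $d$ be the $\ell$-dimension of $k$ in the sense of Kato \cite{K82,GO}, and define $\delta$ by $[k:k^\ell]=\ell^\delta$.
\end{itemize}
When $d$ is finite, $\delta$ is equal to $d-1$ or to $d$.

\begin{thmx}[Theorem \ref{abs}]\label{B}
Assume that $d$ is finite. Then $\cd_\ell K(\mu_{\ell^\infty})=n+\delta$. Moreover, for $q\geq0$ and $r\in\Z$, the group $H^q(L,\Lambda(r))$ vanishes for every finite extension $L/K$ if and only if
$$q>n+\delta\quad\text{and}\quad(q,r)\neq(n+d,\,n+d-1).$$
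\end{thmx}

For $\ell\neq\operatorname{char}k$, this follows quickly from Kahn's argument and a theorem of Gabber. The main work concerns the case $\ell=\operatorname{char}k$. Gabber and Orgogozo \cite{GO} computed $\cd_\ell F$ in that case, but their formula does not apply to the cyclotomic extension, which is infinitely wildly ramified (see \cite{ILM} for the failure of Kato's formula in such towers). We use instead a perfectoid cover and a theorem of Bhatt and Scholze.

Section \ref{sec4} studies the twist that does not vanish, when $k$ is a number field. Then $R$ is a $k$-algebra by Hensel's lemma. For $\pi$ in the set $\Omega_k$ of places of $k$, let $k_\pi^h$ be the algebraic closure of $k$ in the completion $k_\pi$, and put $K_\pi^h=K\otimes_kk_\pi^h$.

\begin{thmx}[Corollaries \ref{hasse} and \ref{dual}]\label{C}
Assume that $k$ is a number field.
\begin{itemize}
\item[(i)] For every $m\geq1$, the restriction map
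$$H^{n+2}(K,\Z/m(n+1))\to\bigoplus_{\pi\in\Omega_k}H^{n+2}(K_\pi^h,\Z/m(n+1))$$
is injective. The same holds with coefficients $\Lambda(n+1)$.
\item[(ii)] Assume that $K=F$, that $n\geq1$, and that $\mathcal X=\Spec R$ is regular away from its closed point. Let $\Delta$ be the dual complex of the exceptional divisor of a resolution of $\mathcal X$. There is a natural complex $\mathcal C_K$, starting in degree $1$,
$$H^{n+2}(K,\Lambda(n+1))\to\bigoplus_\pi H^{n+2}(K_\pi^h,\Lambda(n+1))\to\bigoplus_{x\in\mathcal X^{(1)}}B(x)\to\dots\to\bigoplus_{x\in\mathcal X^{(n)}}B(x),$$
where $B(x)$ is the cokernel of the local-global map for the residue field of $x$. For every $i$, we have $H^i(\mathcal C_K)\cong\widetilde H_{n+1-i}(\Delta,\Lambda)$.
\end{itemize}
\end{thmx}

For $n=2$, all the groups $B(x)$ are equal to $\Lambda$, and the theorem shows that the group of finite exponent $H^1(\mathcal C_K)$ of \cite{Izq} is trivial. For arbitrary $K$ we also obtain an exact sequence on every regular projective model (theorem \ref{kato}).

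When $M=0$, part (i) is Jannsen's theorem \cite{J16}, and we follow his use of weights. The passage to $M>0$ rests on a Lefschetz argument of Saito and Sato \cite{SS}, which Benoist \cite{Ben} has already used over bases of higher dimension. The induction that proves part (ii) is modelled on those of Jannsen-Saito \cite{JS} and Kerz-Saito \cite{KS}.

\subsection*{Some general notations}
\begin{itemize}
\item For a field $E$ of characteristic different from $\ell$, we write $G_E$ for its absolute Galois group, $\Sper E$ for its space of orderings, and $E_\infty=E(\mu_{\ell^\infty})$.
\item Cohomology is \'etale or Galois cohomology, and $A^\vee$ is the Pontryagin dual of $A$.
\item We use the following facts from \cite[II, \S4]{Serre} without further comment. Algebraic extensions do not increase $\cd_\ell$. If $\cd_\ell E$ is finite, a finitely generated extension of transcendence degree $t$ increases it by exactly $t$. If $E$ has a discrete valuation whose residue field $\kappa$ has characteristic different from $\ell$ and finite $\cd_\ell$, then $\cd_\ell E\geq1+\cd_\ell\kappa$.
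\end{itemize}

\section{Twisting along the cyclotomic tower}\label{sec2}

In this section $E$ is any field of characteristic different from $\ell$. The Bloch-Kato conjecture, proved by Rost and Voevodsky \cite{Voe}, gives an isomorphism $K_q^M(E)\otimes\Lambda\cong H^q(E,\Lambda(q))$. This group is therefore divisible, and we get injections
\begin{equation}\label{inj}
H^{q}(E,\Z/\ell^s(q-1))\hookrightarrow H^{q}(E,\Lambda(q-1))\qquad(q\geq0,\ s\geq1).
\end{equation}

Part (i) of the next proposition is not new: it comes from Kahn \cite{Kahn}, who builds on an idea of Tate. We include the short proof.

\begin{proposition}\label{kahn}
Assume that $\cd_\ell E_\infty\leq e$. Let $q>e$ and $r$ be integers such that $(q,r)\neq(e+1,e)$.
\begin{itemize}
\item[(i)] If $\ell\neq2$ or $\sqrt{-1}\in E$, then $H^q(E,\Lambda(r))=0$.
\item[(ii)] If $\ell=2$, then $H^q(E,\Lambda(r))$ is zero for $q-r$ even, and it is isomorphic to the group of continuous maps $C(\Sper E,\Z/2)$ for $q-r$ odd.
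\end{itemize}
\end{proposition}

\begin{proof}
(i) The group $\Gamma=\Gal(E_\infty/E)$ is a closed subgroup of $\Z_\ell^\times$ without $\ell$-torsion. Hence $\cd_\ell\Gamma\leq1$ and $\cd_\ell E\leq e+1$. We may thus assume that $q=e+1$ and that $s=r-e$ is non-zero. The Hochschild-Serre spectral sequence gives
$$H^{e+1}(E,\Lambda(r))\cong H^1\bigl(\Gamma,K_e^M(E_\infty)\otimes\Lambda(s)\bigr).$$
Every symbol is defined over a finite extension of $E$. So $K_e^M(E_\infty)$ is a quotient of a direct sum of modules $\Z[\Gamma/\Gamma']$, with $\Gamma'$ open in $\Gamma$. The functor $H^1(\Gamma,-)$ is right exact on $\ell$-primary torsion modules. By Shapiro's lemma, it is therefore enough to show that $H^1(\Gamma',\Lambda(s))=0$.

If $\Gamma'$ is finite, its order is prime to $\ell$. Otherwise it contains a copy of $\Z_\ell$ with index prime to $\ell$. A generator of this subgroup acts on $\Lambda(s)$ by a unit $u\neq1$, and $H^1(\Z_\ell,\Lambda(s))=\Lambda/(u-1)\Lambda=0$.

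(ii) Let $i\geq q$. By (i) applied to $E(\sqrt{-1})$, the groups $H^i(E,\Lambda(r))$ are killed by $2$. Multiplication by $2$ on $\Lambda(r)$ thus yields exact sequences
\begin{equation}\label{bock}
0\to H^i(E,\Lambda(r))\to H^{i+1}(E,\Z/2)\to H^{i+1}(E,\Lambda(r))\to0.
\end{equation}
In degrees $j>\cd_2E(\sqrt{-1})$, restriction to the real closures identifies $H^j(E,\Z/2)$ with $C(\Sper E,\Z/2)$ (see \cite{Ara} and \cite[\S7]{Sch}). This applies to $j=i+1\geq e+2$. By (\ref{bock}), a class in $H^i(E,\Lambda(r))$ is then zero as soon as it is zero over all real closures. Over a real closed field, $H^i(-,\Lambda(r))=0$ when $i\geq1$ and $i-r$ is even. Hence $H^i(E,\Lambda(r))=0$ whenever $i\geq q$ and $i-r$ is even. If $q-r$ is odd, (\ref{bock}) now gives $H^q(E,\Lambda(r))\cong H^{q+1}(E,\Z/2)\cong C(\Sper E,\Z/2)$.
\end{proof}

\begin{corollary}\label{crit}
Assume that $c=\cd_\ell E$ is finite, and put $e=\cd_\ell E_\infty$. For $q\geq0$ and $r\in\Z$, the group $H^q(L,\Lambda(r))$ vanishes for all finite extensions $L/E$ if and only if $q>e$ and $(q,r)\neq(c,c-1)$.
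\end{corollary}

\begin{proof}
We have $c=\cd_\ell E(\sqrt{-1})\leq e+1$, and $E$ has no ordering if $\ell=2$. Assume that $q>e$ and $(q,r)\neq(c,c-1)$. Either $q>c$ and there is nothing to prove, or $q=c=e+1$ and proposition \ref{kahn} applies to $L$.

Conversely, assume that $q\leq e$, and let $E'$ be the fixed field of an $\ell$-Sylow subgroup of $G_{E_\infty}$. Then $G_{E'}$ is a pro-$\ell$-group of dimension $e$, so $H^q(E',\Z/\ell)\neq0$. All the twists of $\Lambda$ are isomorphic over $E'$, so $H^q(E',\Lambda(r))\neq0$ by (\ref{inj}). A non-zero class comes from some finite extension of $E$. If $(q,r)=(c,c-1)$, use (\ref{inj}) in the same way with an $\ell$-Sylow subgroup of $G_E$.
\end{proof}

\section{Optimal vanishing theorems}\label{sec3}

\subsection{Arbitrary residue fields}

We keep notation \ref{setting} and the numbers $d$ and $\delta$ of the introduction.

\begin{theorem}\label{abs}
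\leavevmode
\begin{itemize}
\item[(i)] If $\delta$ is finite, then $\cd_\ell K_\infty=n+\delta$.
\item[(ii)] Assume that $d$ is finite, and let $q\geq0$ and $r\in\Z$. Then $H^q(L,\Lambda(r))=0$ for every finite extension $L/K$ if and only if $q>n+\delta$ and $(q,r)\neq(n+d,n+d-1)$.
\end{itemize}
\end{theorem}

The proof uses the following results.
\begin{itemize}
\item[(G)] (Gabber, \cite[Exp.~XV and XVIII$_{\rm A}$]{ILO}.) If $A$ is an excellent strictly henselian local domain in which $\ell$ is invertible, its fraction field has $\ell$-cohomological dimension at most $\dim A$.
\item[(GO)] (Gabber-Orgogozo, \cite[Th.~1.2]{GO}.) If $\ell=\operatorname{char}k$, then $\cd_\ell F=M+d$.
\item[(BS)] (Bhatt-Scholze, \cite[Th.~11.1]{BS}.) If $A$ is a $p$-torsion-free perfectoid ring, then $H^i(\Spec A[1/p],\mathcal G)=0$ for $i>1$ and for every \'etale sheaf of $\F_p$-modules $\mathcal G$.
\item[(FG)] (Fujiwara-Gabber, see \cite[Th.~6.11]{BM}.) Let $A$ be a $p$-torsion-free ring which is henselian along $(p)$, and let $\widehat A$ be its $p$-adic completion. For every torsion sheaf $\mathcal G$ on $\Spec A[1/p]$, we have $H^i(\Spec A[1/p],\mathcal G)\cong H^i(\Spec\widehat A[1/p],\mathcal G)$.
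\end{itemize}

The next three lemmas deal with the residue characteristic. For a $\Q$-scheme $X$, we write $X_\infty=X\otimes_\Q\Q(\mu_{p^\infty})$.

\begin{lemma}\label{affine}
Let $A$ be an excellent henselian local ring whose residue field $k$ has characteristic $p$ and satisfies $[k:k^p]=p^\delta<\infty$. Let $\mathcal G$ be an \'etale sheaf of $\F_p$-modules on $X=\Spec A[1/p]$. Then $H^i(X_\infty,\mathcal G)=0$ for $i>\dim A+\delta$.
\end{lemma}

\begin{proof}
By Popescu's theorem \cite{Pop}, the completion of $A$ at its maximal ideal is a filtered colimit of smooth $A$-algebras. Each of them has a $k$-point, hence a retraction onto $A$ by Hensel's lemma. So $H^i(X_\infty,\mathcal G)$ injects into the corresponding group for the completion, and we may assume that $A$ is complete.

We may also assume that $X\neq\emptyset$ and, after dividing by the $p$-power torsion, that $p$ is not a zero divisor in $A$. Let $C$ be a Cohen ring of $k$ and put $m=\dim A-1$. By Cohen's structure theorem, $A$ is finite over $C[[x_1,\dots,x_m]]$. Direct image by a finite morphism is exact and commutes with base change. We may therefore assume that $A=C[[x_1,\dots,x_m]]$.

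Let $t_1,\dots,t_{m+\delta}\in A^\times$ consist of $1+x_1,\dots,1+x_m$ and of lifts to $C$ of a $p$-basis of $k$. Their images form a $p$-basis of $A/p=k[[x_1,\dots,x_m]]$. By formally adjoining roots, define
$$A'=A\bigl[t_1^{1/p^\infty},\dots,t_{m+\delta}^{1/p^\infty}\bigr]\otimes_\Z\Z[\mu_{p^\infty}].$$
This ring is flat and integral over $A$. Hence it is $p$-torsion-free and henselian along $(p)$. Moreover,
$$A'/p\cong(A/p)^{\rm perf}\otimes_{\F_p}\Z[\mu_{p^\infty}]/p,$$
where $(A/p)^{\rm perf}$ is the perfect closure of $A/p$. Put $\varpi=(\zeta_{p^2}-1)^{p-1}$, so that $\varpi^p$ is $p$ times a unit. The Frobenius map $\Z[\mu_{p^\infty}]/\varpi\to\Z[\mu_{p^\infty}]/\varpi^p$ is bijective, and hence so is the Frobenius map $A'/\varpi\to A'/\varpi^p$. It follows that the $p$-adic completion of $A'$ is a $p$-torsion-free perfectoid ring \cite[Lemma~3.10]{BMS}. By (FG) and (BS),
$$H^j(\Spec A'[1/p],\mathcal G)=0\quad\text{for }j>1.$$

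Since the $t_i$ are units, $\Spec A'[1/p]\to X_\infty$ is a pro-\'etale Galois cover with group $\Z_p^{m+\delta}$. This group has cohomological dimension $m+\delta$. The Hochschild-Serre spectral sequence gives $H^i(X_\infty,\mathcal G)=0$ for $i>m+\delta+1=\dim A+\delta$.
\end{proof}

\begin{lemma}\label{upper}
If $\ell=p=\operatorname{char}k$ and $\delta$ is finite, then $\cd_pF_\infty\leq M+\delta$.
\end{lemma}

\begin{proof}
By passing to a $p$-Sylow subgroup, it suffices to show that $H^i(L_\infty,\F_p)=0$ for $i>M+\delta$ and for every finite extension $L/F$. The normalization of $R$ in $L$ is an excellent henselian local domain with the same $M$ and $\delta$. So we may assume that $L=F$ and that $R$ is normal.

Let $j:\Spec F\to X=\Spec R[1/p]$ be the generic point, and put $\mathcal G^b=R^bj_*\F_p$. Since $X_\infty\to X$ is pro-\'etale, we have a Leray spectral sequence
$$H^a(X_\infty,\mathcal G^b)\Rightarrow H^{a+b}\bigl(F\otimes_\Q\Q(\mu_{p^\infty}),\F_p\bigr).$$
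The field $F$ has a discrete valuation which is positive on $p$. Hence $F\cap\Q(\mu_{p^\infty})$ is finite over $\Q$, and $F\otimes_\Q\Q(\mu_{p^\infty})$ is a finite product of copies of $F_\infty$.

The stalk of $\mathcal G^b$ at $x\in X$ is the $b$-th cohomology group of the fraction field of $\mathcal O_{X,x}^{sh}$. As $p$ is invertible on $X$, this stalk vanishes by (G) when $x$ has codimension less than $b$. Therefore $\mathcal G^b$ is a filtered union of sheaves supported on closed subschemes $\Spec(R/I)[1/p]$ with $\dim R/I\leq M-b$. Lemma \ref{affine}, applied to the rings $R/I$, shows that $H^a(X_\infty,\mathcal G^b)=0$ for $a>M-b+\delta$. The lemma follows.
\end{proof}

\begin{lemma}\label{lower}
If $\ell=p=\operatorname{char}k$, if $\delta$ is finite and if $M=1$, then $\cd_pF_\infty\geq1+\delta$.
\end{lemma}

\begin{proof}
We may assume that $R$ is a discrete valuation ring. Let $\kappa$ be a separable closure of $k$, so that $[\kappa:\kappa^p]=p^\delta$. The completion of the maximal unramified extension of $F$ is finite over the fraction field $E$ of a Cohen ring of $\kappa$. So an open subgroup of $G_{E_\infty}$ embeds in $G_{F_\infty}$. Since $\cd_pE_\infty$ is finite by lemma \ref{upper}, it is enough to show that $H^{\delta+1}(E_\infty,\F_p)\neq0$.

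The field $E$ contains $E_0=W(\overline\F_p)[1/p]$. The group $E_0(\mu_{2p})^\times/p$ is infinite, and only $p$ of its elements die in the $\Z_p$-extension $E_0(\mu_{p^\infty})$. Choose $u\in E_0(\mu_{2p})^\times$ which is not a $p$-th power in $E_0(\mu_{p^\infty})$. Let $t_1,\dots,t_\delta$ be units of $E$ lifting a $p$-basis of $\kappa$, and consider the non-zero form $\omega=d\log\bar t_1\wedge\dots\wedge d\log\bar t_\delta\in\Omega_\kappa^\delta$. By the Bloch-Kato isomorphism, it suffices to prove that
$$\xi=\{u,t_1,\dots,t_\delta\}\in K_{\delta+1}^M(E(\mu_{p^j}))/p$$
is non-zero for every $j\geq2$.

The element $\varpi=\zeta_{p^j}-1$ is a uniformizer of both $E_0(\mu_{p^j})$ and $E(\mu_{p^j})$. The first of these fields has an algebraically closed residue field. Hence, after multiplying $u$ by a $p$-th power of that field, we are in one of two cases.
\begin{itemize}
\item The valuation $v(u)$ is prime to $p$. Then the tame symbol of $\xi$ is $\pm v(u)\{\bar t_1,\dots,\bar t_\delta\}$, whose image under $d\log$ is $\pm v(u)\omega\neq0$.
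\item We have $u=1+a\varpi^m$, with $a$ a unit, $0<m<p^j$ and $p\nmid m$. For such an $m$, the $m$-th graded piece of the unit filtration on $K_{\delta+1}^M(E(\mu_{p^j}))/p$ is isomorphic to $\Omega_\kappa^\delta$, by a map which sends $\{1+a\varpi^m,t_1,\dots,t_\delta\}$ to $\bar a\omega$ (see \cite{K82} and \cite[\S\S4--5]{BK}).
\end{itemize}
In both cases $\xi\neq0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{abs}]
(i) The field $K_\infty$ is finitely generated of transcendence degree $N$ over $F_\infty$. So we must prove that $\cd_\ell F_\infty=M+\delta$, and we may assume that $R$ is normal.

If $\ell=\operatorname{char}k$, the upper bound is lemma \ref{upper}. Otherwise, the fraction field $F^{sh}$ of the strict henselization of $R$ contains $F_\infty$, and $\Gal(F^{sh}/F_\infty)=G_{k_\infty}$. The upper bound then follows from (G).

We prove the lower bound by induction on $M$. It is clear if $M=0$, and it is lemma \ref{lower} if $M=1$ and $\ell=\operatorname{char}k$. In all other cases, $R$ has a prime ideal $\mathfrak p$ of height one which does not contain $\ell$, and $\dim R/\mathfrak p=M-1$. The associated valuation is unramified in $F_\infty$. So $F_\infty$ has a discrete valuation with residue field $\kappa(\mathfrak p)_\infty$, and
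$$\cd_\ell F_\infty\geq1+\cd_\ell\kappa(\mathfrak p)_\infty=M+\delta.$$

(ii) We have $\cd_\ell F=M+d$. This is (GO) if $\ell=\operatorname{char}k$; otherwise it follows from the argument just given, with $F$ and $k$ in place of $F_\infty$ and $k_\infty$. Hence $\cd_\ell K=n+d$, and we conclude by (i) and corollary \ref{crit}.
\end{proof}

\subsection{Applications}

\begin{theorem}\label{arith}
Put $c=n+1$ if $k$ is finite, and $c=n+2$ if $k$ is a $p$-adic field or a number field. Then $H^c(K,\Lambda(c-1))\neq0$. For $r\neq c-1$,
$$H^c(K,\Lambda(r))\cong\begin{cases}C(\Sper K,\Z/2)&\text{if $\ell=2$ and $c-r$ is odd,}\\0&\text{otherwise.}\end{cases}$$
\end{theorem}

\begin{proof}
If $k$ is finite, then $\delta=0$, whether or not $\ell=\operatorname{char}k$. If $k$ is a $p$-adic field or a number field, the non-archimedean local degrees of $k_\infty/k$ are divisible by $\ell^\infty$ and $k_\infty$ has no ordering, so $\delta\leq1$ by \cite[II, \S3.3]{Serre}. In all cases, theorem \ref{abs}(i) gives $\cd_\ell K_\infty\leq c-1$. The assertion for $r\neq c-1$ is then proposition \ref{kahn}.

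It remains to construct a non-zero class for $r=c-1$. Choose fields $K=K_0,K_1,\dots,K_n$ such that $K_i$ is the residue field of a discrete valuation of $K_{i-1}$ and $K_n$ is finite over $k$. For the first $N$ steps, take valuations trivial on $F$ that lower the transcendence degree by one. For the others, take valuations lying over a maximal chain of prime ideals of $R$. If $\ell=\operatorname{char}k$, choose the chain so that only the maximal ideal contains $\ell$. Let $t_i\in K^\times$ be a lift of a uniformizer of $K_{i-1}$.

Put $h=c-n$. The group $H^h(R,\Lambda(h-1))=H^h(k,\Lambda(h-1))$ is $\Lambda$ if $k$ is finite, and it is the $\ell$-primary part of $\operatorname{Br}k$ otherwise. It thus contains a class $\beta$ whose order does not divide $[K_n:k]$, so that $\beta_{K_n}\neq0$. Set
$$\alpha=\beta\cup\{t_1,\dots,t_n\}\in H^c(K,\Lambda(c-1)).$$
If $\ell\neq\operatorname{char}k$, the $n$-fold residue of $\alpha$ is $\pm\beta_{K_n}\neq0$. If $\ell=\operatorname{char}k$, then $k$ is finite, and the $(n-1)$-fold residue of $\alpha$ is $\pm\beta\cup t_n\in\operatorname{Br}K_{n-1}$. The completion of $K_{n-1}$ is an $\ell$-adic field, over which this class has invariant $\pm\beta_{K_n}(\mathrm{Frob})\neq0$. Hence $\alpha\neq0$.
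\end{proof}

\section{Brauer-Hasse-Noether sequences over number fields}\label{sec4}

From now on $k$ is a number field, $G=G_k$, and $\ell$ is any prime number. For a $k$-scheme $X$, put $\overline X=X\otimes_k\overline k$ and $X_\pi=X\otimes_kk_\pi^h$. Note that $R\otimes_k\overline k$ is the strict henselization of $R$.

\subsection{Reduction to the cohomology of $k$}

The following lemma is \cite[Prop.~1.2]{J16} in the case of function fields. As usual, $\Sha^2$ denotes the group of classes in $H^2$ that vanish at every place.

\begin{lemma}\label{red}
Let $U$ be a noetherian $k$-scheme such that $H^q(\overline U,\Lambda)=0$ for $q>n$, and put $V=H^n(\overline U,\Lambda(n))$. Restriction defines a map
$$\rho_U:H^{n+2}(U,\Lambda(n+1))\to\bigoplus_{\pi\in\Omega_k}H^{n+2}(U_\pi,\Lambda(n+1))$$
with kernel $\Sha^2(k,V(1))$ and with cokernel the group of coinvariants $V_G$.
\end{lemma}

\begin{proof}
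For finite $\pi$, we have $H^{n+2}(U_\pi,\Lambda(n+1))=H^2(k_\pi,V(1))$. In particular, $\rho_U$ lands in the direct sum.

Let $H_+^*(k,-)$ be the cohomology of the fibre of $R\Gamma(k,-)\to\bigoplus_{\pi\mid\infty}R\Gamma(k_\pi,-)$. For a torsion $G$-module $A$, the map $H^q(k,A)\to\bigoplus_{\pi\mid\infty}H^q(k_\pi,A)$ is surjective for $q=1,2$ and bijective for $q\geq3$. So $H_+^q(k,A)=0$ for $q\geq3$, and $H_+^2(k,A)$ injects into $H^2(k,A)$.

For the complex $R\Gamma(\overline U,\Lambda(n+1))$, we deduce that $H_+^{n+3}=0$ and $H_+^{n+2}=H_+^2(k,V(1))$. The latter group injects into $H^2(k,V(1))$, and a fortiori into $H^{n+2}(U,\Lambda(n+1))$. Thus both $H^{n+2}(U,\Lambda(n+1))$ and $H^2(k,V(1))$ surject onto the sum of their archimedean counterparts, with the same kernel $H_+^2(k,V(1))$. By the snake lemma, $\rho_U$ has the same kernel and cokernel as
$$H^2(k,V(1))\to\bigoplus_\pi H^2(k_\pi,V(1)).$$
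The cokernel of this map is $V_G$ by the Poitou-Tate exact sequence.
\end{proof}

A finite-dimensional $\Q_\ell$-representation of $G$ is \emph{pure of weight $w$} if, at almost every place, it is unramified and the eigenvalues of the geometric Frobenius are Weil numbers of weight $w$. It is \emph{mixed} if it is a successive extension of pure representations. We apply the same words to lattices, and to divisible modules of finite corank through their Tate modules. We will use the following result.
\begin{itemize}
\item[(J)] (Jannsen, \cite[Th.~1.5(b)]{J16}.) If $T$ is a free $\Z_\ell$-module of finite rank with a continuous action of $G$, mixed of non-zero weights, then $H^1(k,T)\to\prod_\pi H^1(k_\pi,T)$ is injective.
\end{itemize}

\subsection{Good open subsets}

Let $\mathcal Y$ be a regular integral projective $R$-scheme of dimension $n\geq1$. We call a closed subscheme \emph{vertical} if its support lies in the special fibre. We allow $\mathcal Y$ itself to be vertical. A regular vertical subscheme is smooth and projective over $k$.

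\begin{definition}
An open subset $U$ of $\mathcal Y$ is \emph{good} if it is the complement of a strict normal crossing divisor $E=D+S$, where $S$ is a regular hyperplane section and where, unless $\mathcal Y$ is vertical, the support of the special fibre is a union of components of $D$.
\end{definition}

\begin{lemma}\label{exist}
Let $U_0$ be a dense open subset of $\mathcal Y$. After finitely many blow-ups with regular nowhere dense centres, there is a good open subset which maps isomorphically onto an open subset of $U_0$.
\end{lemma}

\begin{proof}
Let $\mathcal I$ be the ideal of $\mathcal Y\setminus U_0$, multiplied by the maximal ideal of $R$ if $\mathcal Y$ is not vertical. Principalization of $\mathcal I$ on the excellent $\Q$-scheme $\mathcal Y$ (see \cite{Hir,Tem}) provides the blow-ups and the divisor $D$. Embed the new scheme in a projective space over $R$. By Bertini's theorem, some hyperplane defined over $k$ is transversal to all the vertical strata of $D$. Let $S$ be the corresponding section. The smallest stratum through a closed point is vertical. Hence $S$ is regular and $D+S$ has strict normal crossings at all closed points, and therefore everywhere.
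\end{proof}

Fix a good open subset $U$. Order the components of $D$, and count $S$ as one last component of $E$. Let $D^{[b]}$ and $E^{[b]}$ be the disjoint unions of the $b$-fold intersections of components, with $D^{[0]}=E^{[0]}=\mathcal Y$. Let $\Sigma_b(D)$ and $\Sigma_b(E)$ be their sets of \emph{vertical} connected components. The same construction after extension of scalars gives finite $G$-sets $\Sigma_b(\overline D)$ and $\Sigma_b(\overline E)$.

The groups $L_b(E)=\Lambda^{\Sigma_b(E)}$ form a complex. Its differential is the alternating sum of the maps induced by the inclusions of strata, the terms that fall in a non-vertical stratum being omitted. We denote by
$$\sigma:\Lambda^{\Sigma_n(E)}\to\Lambda^{\Sigma_{n-1}(D)}$$
the differential followed by the projection, and we use the same letter over $\overline k$. Observe that a vertical component of $D^{[b]}\cap S$ always lies in a vertical component of $D^{[b]}$, because $E$ has normal crossings.

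\begin{lemma}\label{lef}
Let $Z$ be a connected component of $D^{[b]}$, of dimension $a=n-b$. Then $H^q(\overline Z\setminus\overline S,\Lambda)=0$ for $q>a$. If $Z$ is not vertical, this also holds for $q=a$.
\end{lemma}

\begin{proof}
If $Z$ is vertical, then $\overline Z\setminus\overline S$ is an affine variety, and Artin's vanishing theorem applies. Otherwise, the reduced special fibre of $Z$ is a strict normal crossing divisor $\bigcup_iZ_i$. Put $Z_I=\bigcap_{i\in I}Z_i$, and let $j$ be the inclusion of $\overline Z\setminus\overline S$ in $\overline Z$. Since $S$ is transversal to each $Z_I$, purity shows that the formation of $Rj_*\Lambda$ commutes with restriction to $\overline Z_I$. Proper base change and the closed covering by the $\overline Z_i$ therefore give a spectral sequence
$$E_1^{s,t}=\bigoplus_{|I|=s+1}H^t(\overline Z_I\setminus\overline S,\Lambda)\Rightarrow H^{s+t}(\overline Z\setminus\overline S,\Lambda).$$
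The varieties $\overline Z_I\setminus\overline S$ are affine of dimension $a-s-1$. So $E_1^{s,t}=0$ for $s+t\geq a$.
\end{proof}

\begin{proposition}\label{struct}
We have $H^q(\overline U,\Lambda)=0$ for $q>n$. The $n$-fold residues on $V=H^n(\overline U,\Lambda(n))$ induce an exact sequence of $G$-modules
$$0\to V_0\to V\xrightarrow{\ \partial\ }P\xrightarrow{\ \sigma\ }Q\to0,\qquad P=\Lambda^{\Sigma_n(\overline E)},\quad Q=\Lambda^{\Sigma_{n-1}(\overline D)},$$
in which $V_0$ is divisible, of finite corank, and mixed of negative weights.
\end{proposition}

\begin{proof}
By purity, the Leray spectral sequence of $\overline U\subset\overline{\mathcal Y}\setminus\overline S$ reads
$$E_2^{a,b}=H^a\bigl(\overline D^{[b]}\setminus\overline S,\Lambda(n-b)\bigr)\Rightarrow H^{a+b}(\overline U,\Lambda(n)),$$
the identifications being given by iterated residues. By lemma \ref{lef}, the terms with $a+b>n$ vanish, and only vertical strata contribute when $a+b=n$. This proves the first assertion. It also shows that no differential enters or leaves $E_2^{0,n}$ or $E_2^{1,n-1}$. We get a filtration $V\supset V'\supset V''$ with
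$$V/V'=\Lambda^{\Sigma_n(\overline D)},\qquad V'/V''=\bigoplus_{C\in\Sigma_{n-1}(\overline D)}H^1(C\setminus\overline S,\Lambda(1)).$$

The module $V''$ is a successive extension of quotients of the groups $H^a(\overline Z\setminus\overline S,\Lambda(a))$, with $Z$ a vertical stratum of dimension $a\geq2$. These groups have finite corank, and they are divisible by Artin's vanishing theorem. By the Gysin sequence
$$H^a(\overline Z,\Lambda(a))\to H^a(\overline Z\setminus\overline S,\Lambda(a))\to H^{a-1}(\overline Z\cap\overline S,\Lambda(a-1))$$
and the Weil conjectures, they are mixed with weights in $\{-a,1-a\}$.

Now write $P=\Lambda^{\Sigma_n(\overline D)}\oplus P'$, with $P'=\bigoplus_C\Lambda^{C\cap\overline S}$. On $P'$, the map $\sigma$ is, up to sign, the sum along each curve $C$. It is surjective, since every $C$ meets $\overline S$. Hence $A=\Ker(\sigma:P\to Q)$ is an extension of $\Lambda^{\Sigma_n(\overline D)}$ by $A'=\Ker(P'\to Q)$.

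The residue theorem on the projective curves $C$ shows that $\partial$ takes its values in $A$. On $V/V'$ it induces the identity of $\Lambda^{\Sigma_n(\overline D)}$. On $V'$ it is given by the residue maps in the exact sequences
$$0\to H^1(C,\Lambda(1))\to H^1(C\setminus\overline S,\Lambda(1))\to\Lambda^{C\cap\overline S}\to\Lambda\to0.$$
So $\partial(V')=A'$ and $\partial(V)=A$. Moreover, $V_0=\Ker\partial$ is an extension of $\bigoplus_CH^1(C,\Lambda(1))$ by $V''$. The former group is divisible of weight $-1$, which finishes the proof.
\end{proof}

\subsection{The Hasse principle}

\begin{theorem}\label{bhn}
For every good open subset $U$, there is an exact sequence
$$0\to H^{n+2}(U,\Lambda(n+1))\xrightarrow{\rho_U}\bigoplus_{\pi\in\Omega_k}H^{n+2}(U_\pi,\Lambda(n+1))\xrightarrow{\ \iota\ }\Lambda^{\Sigma_n(E)}\xrightarrow{\ \sigma\ }\Lambda^{\Sigma_{n-1}(D)}\to0.$$
The component of $\iota$ at a point $z\in\Sigma_n(E)$ is the $n$-fold residue at $z$, followed by the sum of the local invariants over the places of the number field $k(z)$.
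\end{theorem}

\begin{proof}
We apply lemma \ref{red}, with the notation of proposition \ref{struct} and $A=\Ker(P\to Q)$. Let $\Gamma$ be a finite quotient through which $G$ acts on $\Sigma_n(\overline E)$ and $\Sigma_{n-1}(\overline D)$. We have exact sequences of free $\Z_\ell$-modules
$$0\to A^\vee\to V^\vee\to V_0^\vee\to0,\qquad0\to Q^\vee\to P^\vee\to A^\vee\to0.$$
Since $P^\vee$ and $Q^\vee$ are permutation modules, $H^1(\Gamma,P^\vee)=H^1(\Gamma,Q^\vee)=0$. Since $V_0^\vee$ has positive weights, $H^0(k_\pi,V_0^\vee)=0$ for almost all $\pi$.

Taking invariants and dualizing, we obtain $V_G=A_G$ and an exact sequence $0\to A_G\to P_G\to Q_G\to0$. This identifies the cokernel of $\rho_U$ with $\Ker\sigma$. The description of $\iota$ follows, up to a sign, from the functoriality of the Poitou-Tate sequence with respect to $\partial:V\to P$.

It remains to prove that $\Sha^2(k,V(1))=0$. By Poitou-Tate duality for the finite modules $V[\ell^s](1)$ and passage to the limit, this group is dual to the kernel of
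$$H^1(k,V^\vee)\to\prod_\pi H^1(k_\pi,V^\vee).$$
Let $x$ be in this kernel. By (J), its image in $H^1(k,V_0^\vee)$ is zero, so $x$ comes from a class $y\in H^1(k,A^\vee)$. As $H^0(k_\pi,V_0^\vee)=0$ for almost all $\pi$, the class $y$ vanishes at almost all places.

The restriction of $y$ to $\Ker(G\to\Gamma)$ is a continuous homomorphism, which is zero by Chebotarev's theorem. Hence $y\in H^1(\Gamma,A^\vee)$. By Chebotarev's theorem again, $y$ vanishes on every cyclic subgroup of $\Gamma$. The same is then true of its coboundary in
$$H^2(\Gamma,Q^\vee)=\bigoplus_i\operatorname{Hom}(\Gamma_i,\Lambda),$$
where the $\Gamma_i$ are the stabilizers of representatives of the orbits in $\Sigma_{n-1}(\overline D)$. A character which is trivial on all cyclic subgroups is trivial. So $y$ comes from $H^1(\Gamma,P^\vee)=0$, and $x=0$.
\end{proof}

\begin{corollary}\label{hasse}
Let $K$ be as in notation \ref{setting}. For $A=\Lambda$ and for $A=\Z/m$, restriction defines an injection
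$$H^{n+2}(K,A(n+1))\hookrightarrow\bigoplus_{\pi\in\Omega_k}H^{n+2}(K_\pi^h,A(n+1)).$$
\end{corollary}

\begin{proof}
For $n=0$ this is the Brauer-Hasse-Noether theorem. If $n\geq1$, resolution of singularities shows that $K$ is the function field of a regular integral projective $R$-scheme of dimension $n$. By lemma \ref{exist}, $\Spec K$ is a cofiltered limit of good open subsets of such models. The case $A=\Lambda$ thus follows from theorem \ref{bhn}. The case $A=\Z/m$ follows from it by (\ref{inj}), applied to $K$ and to the factors of the algebras $K_\pi^h$, for each prime $\ell$ dividing $m$.
\end{proof}

\subsection{The Brauer-Hasse-Noether complex}

Let $X$ be a locally closed subscheme of a projective $R$-scheme. Denote by $X_{(a)}$ the set of its points whose closure in that projective scheme has dimension $a$. For $x\in X_{(a)}$, corollary \ref{hasse} applies to the field $k(x)$, with $n=a$. We put
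$$B(x)=\operatorname{Coker}\Bigl(H^{a+2}(k(x),\Lambda(a+1))\to\bigoplus_\pi H^{a+2}(k(x)\otimes_kk_\pi^h,\Lambda(a+1))\Bigr).$$
If $a=0$, the sum of the local invariants identifies $B(x)$ with $\Lambda$. If $x$ is a point of dimension $1$ of $\Spec R$, then $B(x)=\Lambda$ as well, by theorem \ref{bhn}.

The residue maps make the groups $B_a(X)=\bigoplus_{x\in X_{(a)}}B(x)$ into a complex $B_\bullet(X)$. Indeed, it is the cokernel of the map from the Kato complex of $X$ (see \cite[\S1]{K86}) to the sum of those of the $X_\pi$. We write $h_a(X)$ for its homology. Like Kato complexes, these complexes are covariant for proper morphisms, through corestriction (cf.\ \cite[Prop.~4.6]{Rost}). For $Z$ closed in $X$, there is an exact sequence
\begin{equation}\label{loc}
0\to B_\bullet(Z)\to B_\bullet(X)\to B_\bullet(X\setminus Z)\to0.
\end{equation}

For an integral projective $R$-scheme $\mathcal Y$, let $\tau_{\mathcal Y}$ be the direct image map $B_\bullet(\mathcal Y)\to B_\bullet(\Spec k)=\Lambda$ if $\mathcal Y$ is vertical, and the map $B_\bullet(\mathcal Y)\to0$ otherwise.

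\begin{theorem}\label{kato}
If $\mathcal Y$ is regular, then $\tau_{\mathcal Y}$ is a quasi-isomorphism. In particular, if $M\geq1$ and $\mathcal Y$ is a regular projective model of $K$ over $R$, the following sequence is exact:
$$0\to H^{n+2}(K,\Lambda(n+1))\to\bigoplus_\pi H^{n+2}(K_\pi^h,\Lambda(n+1))\to B_{n-1}(\mathcal Y)\to\dots\to B_0(\mathcal Y)\to0.$$
\end{theorem}

The vertical case is due to Jannsen \cite{J16}. We treat both cases together, starting with a combinatorial lemma.

\begin{lemma}\label{comb}
If $\mathcal Y\setminus E$ is good, then $H_a(L_\bullet(E))=0$ for $a\neq n$, and $H_n(L_\bullet(E))=\Ker\sigma$.
\end{lemma}

\begin{proof}
The complex $L_\bullet(E)$ is the cone of the natural map $\phi:L'_\bullet\to L_\bullet(D)$, where $L'_b$ is the sum of copies of $\Lambda$ indexed by the vertical components of $D^{[b]}\cap S$. A hyperplane section of a connected smooth projective variety is non-empty in dimension at least $1$, and connected in dimension at least $2$. So $\phi_b$ is bijective for $b\leq n-2$ and surjective for $b=n-1$, while $L'_n=0$. The homology of the cone is therefore concentrated in degree $n$.

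An element of $\Ker\sigma$ is a pair $(u,w)\in L_n(D)\oplus L'_{n-1}$ with $du=\pm\phi(w)$. Then $\phi(dw)=0$, so $dw=0$ and the pair is a cycle. The converse is clear.
\end{proof}

\begin{proof}[Proof of theorem \ref{kato}]
The map $\tau_{\mathcal Y}$ is surjective. Let $\tilde h_a(\mathcal Y)$ be the homology of its kernel. We show that it vanishes by induction on $n=\dim\mathcal Y$, the case $n=0$ being clear.

First consider a blow-up of $\mathcal Y$ along a regular connected nowhere dense centre $Z$, with exceptional divisor $Z'$. Both $Z$ and $Z'$ are regular and integral of dimension less than $n$, and one is vertical if and only if the other is. By induction, $B_\bullet(Z')\to B_\bullet(Z)$ is a quasi-isomorphism. By (\ref{loc}), the blow-up does not change $\tilde h_a$.

Now let $\alpha\in\tilde h_a(\mathcal Y)$. For every small enough dense open subset $U$, the restriction $\alpha|_U\in h_a(U)$ is zero if $a<n$. If $a=n$, it comes from an element $\beta$ of
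$$\mathcal H(U)=\bigoplus_\pi H^{n+2}(U_\pi,\Lambda(n+1)).$$
By lemma \ref{exist} and the previous paragraph, we may assume that $U=\mathcal Y\setminus E$ is good.

One checks point by point that the sequence of complexes
\begin{equation}\label{cech}
\dots\to B_\bullet(E^{[2]})\to B_\bullet(E^{[1]})\to B_\bullet(\mathcal Y)\to B_\bullet(U)\to0
\end{equation}
is exact. Hence the total complex $T$ of the $B_\bullet(E^{[b]})$, for $b\geq0$, is quasi-isomorphic to $B_\bullet(U)$. The maps $\tau$ of the strata define a surjection $T\to L_\bullet(E)$. By induction, its kernel is quasi-isomorphic to its subcomplex $\Ker\tau_{\mathcal Y}$. We get an exact sequence
$$h_{a+1}(U)\xrightarrow{\gamma}H_{a+1}(L_\bullet(E))\to\tilde h_a(\mathcal Y)\to h_a(U)\xrightarrow{\gamma}H_a(L_\bullet(E)).$$

An element of $\mathcal H(U)$ lifts to a cycle of $T$ whose component on $E^{[b]}$ is, up to sign, the family of its $b$-fold residues. So the composite $\mathcal H(U)\to h_n(U)\to H_n(L_\bullet(E))$ is $\pm\iota$. By theorem \ref{bhn} and lemma \ref{comb}, $\gamma$ is surjective in every degree. Hence $\tilde h_a(\mathcal Y)$ injects into $h_a(U)$, and $\alpha=0$ if $a<n$.

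If $a=n$, then $\iota(\beta)=\pm\gamma(\alpha|_U)=0$. By theorem \ref{bhn}, $\beta$ lies in the image of $\rho_U$. Its image $\alpha|_U$ is therefore zero, and again $\alpha=0$. The last assertion of the theorem follows from this and from corollary \ref{hasse}.
\end{proof}

Finally, assume that $K=F$, that $n\geq1$, and that $\mathcal X=\Spec R$ is regular away from its closed point $\mathfrak m$. Let $\mathcal Y\to\mathcal X$ be a projective resolution which is an isomorphism away from $\mathfrak m$ and whose reduced special fibre $Y$ is a strict normal crossing divisor. Let $\Delta$ be the dual complex of $Y$, whose $b$-simplices are the connected components of $Y^{[b+1]}$. Let $\mathcal C_K$ be the complex
$$H^{n+2}(K,\Lambda(n+1))\to\bigoplus_\pi H^{n+2}(K_\pi^h,\Lambda(n+1))\to B_{n-1}(\mathcal X)\to\dots\to B_0(\mathcal X)=\Lambda,$$
placed in degrees $1,\dots,n+2$.

\begin{corollary}\label{dual}
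For every $i$, we have $H^i(\mathcal C_K)\cong\widetilde H_{n+1-i}(\Delta,\Lambda)$. If $R$ is regular, for instance if $R=k[[x_1,\dots,x_n]]$, then $\mathcal C_K$ is exact.
\end{corollary}

\begin{proof}
For $i\leq1$, both sides vanish, by corollary \ref{hasse} and because $\dim\Delta\leq n-1$. For $i\geq2$, we have $H^i(\mathcal C_K)=h_{n+2-i}(\mathcal X)$.

Since $\mathcal Y\setminus Y=\mathcal X\setminus\{\mathfrak m\}$, the sequences (\ref{loc}) give an exact sequence
$$0\to B_\bullet(Y)\to B_\bullet(\mathcal Y)\oplus B(\mathfrak m)\to B_\bullet(\mathcal X)\to0.$$
By theorem \ref{kato}, $B_\bullet(\mathcal Y)$ is acyclic. So $B_\bullet(\mathcal X)$ is quasi-isomorphic to the cone of $B_\bullet(Y)\to\Lambda$. As in (\ref{cech}), the complex $B_\bullet(Y)$ is resolved by the $B_\bullet(Y^{[b]})$ for $b\geq1$. Theorem \ref{kato}, applied to the strata of $Y$, then identifies it with the chain complex of $\Delta$ with coefficients in $\Lambda$, and the map to $\Lambda$ with the augmentation. Hence $h_a(\mathcal X)\cong\widetilde H_{a-1}(\Delta,\Lambda)$.

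If $R$ is regular, apply theorem \ref{kato} to $\mathcal X$ itself.
\end{proof}

\end{document}
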